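# The cost of distinguishing Hamming graphs and Cartesian powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutin determined the cost of 2-distinguishing the hypercube $K_2^n$ by a recursion. We prove an exact recursion, with finitely many initial values, for the powers of every other connected prime graph. For the Hamming graph $K_q^n$ we also determine the initial values when $q=3$ and when $q$ exceeds an absolute constant. For these $q$ this gives the exact cost in every dimension, and every possible size of a distinguishing class.

## 1. Introduction

Call a set of vertices *asymmetric* if its setwise stabilizer is trivial. The *cost* $\rho(G)$ is the least size of an asymmetric set. The *determining number* $\mathrm{Det}(G)$ is the least size of a set with trivial pointwise stabilizer. Powers of graphs are Cartesian powers, and "prime" refers to the Cartesian product.

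### Previous results

- Boutin [1] determined $\rho(K_2^n)$ for $n\ge4$ by a recursion. The value is $1+\lceil\log_2n\rceil$ or $2+\lceil\log_2n\rceil$.
- For a connected prime graph $G$ on at least three vertices, Boutin [2] proved $\rho(G^n)\in\{\mathrm{Det}(G^n),\mathrm{Det}(G^n)+1\}$. The hypotheses are that $\rho(G^n)$ exists, $\mathrm{Det}(G)\le n$, and $\max\{2,\mathrm{Det}(G)\}<\mathrm{Det}(G^n)$.
- Boutin, Cockburn, Keough, Loeb and Rombach [3] expressed $\mathrm{Det}(K_q^n)$ by Stirling numbers. They deduced the same two-value estimate for $K_q^n$ when $n\ge q-1$.

To my knowledge these are the best previous results. For $q\ge3$ they do not decide between the two values, even for $K_3$, and they do not cover $n<q-1$.

### The recursion

Let $G$ be connected and prime, with vertex set $V$ of size $q\ge3$. Call $(m,n)$ *feasible* if $G^n$ has an asymmetric set of size $m$. Here $G^0=K_1$, and pairs with a negative entry are infeasible. Thus $\rho(G^n)$ is the least $m$ for which $(m,n)$ is feasible.

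Let $R_m$ be the set of regular orbits of $\mathrm{Aut}(G)$ on $V^m$, and let $r_m=|R_m|$. For $K_q$ these orbits correspond to the partitions of $[m]$ into $q-1$ or $q$ blocks, so $r_m=S(m,q-1)+S(m,q)$.

By Lemma 4 below, the following moves do not change whether a pair is feasible:
$$(m,n)\mapsto(q^n-m,\,n)\ \text{ if }2m>q^n,\qquad (m,n)\mapsto(m,\,r_m-n)\ \text{ if }2n>r_m .$$
Each move decreases $m+n$. Repeating them therefore leads either to a negative entry or to a *reduced* pair, meaning one with $2m\le q^n$ and $2n\le r_m$. It remains to decide the reduced pairs.

**Theorem 1.** For every connected prime graph on $q\ge3$ vertices, every reduced pair with $m\ge\max\{5,2q-2\}$ is feasible. For $K_3$, a reduced pair with $n\ge1$ is feasible if and only if $n\ge3$.

For each $G$ this leaves only finitely many reduced pairs, and for $K_3$ it leaves none. For example, $K_3$ has $r_m=(3^{m-1}-1)/2$, and the recursion gives
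$$\rho(K_3^n)=1+\lceil\log_3(2n+7)\rceil\qquad\text{for }3\le n\le(3^{23}-9)/2.$$
This formula fails for the next $n$.

### The remaining pairs for Hamming graphs

Fix $n\ge2$. A *system* is a finite set of points with $n$ partitions, indexed by the *colours* $1,\dots,n$. The *rank* of a partition is its number of points minus its number of blocks. The *vector* of a system lists the $n$ ranks, and the *rank* of the system is their sum.

Two points are adjacent if they share a block. A connected system on $p$ points has rank at least $p-1$, and is a *hypertree* if equality holds. For instance, a properly edge-coloured tree is a hypertree whose nonsingleton blocks are its edges. A tree is *rainbow* if its edges have distinct colours.

A system is *rigid* if it has no nontrivial colour-preserving automorphism. Let $\mathcal H_k$ be the set of rigid hypertrees of rank $k$, up to colour-preserving isomorphism. Put
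$$a_k=|\mathcal H_k|,\qquad A_k=\sum_{i\le k}a_i,\qquad D_k=\frac1n\sum_{i\le k}ia_i .$$
By symmetry, the vectors of all rigid hypertrees of rank at most $k$ sum to $D_k\mathbf 1$. We have $a_0=1$ and $a_1=0$. The sets $\mathcal H_2$ and $\mathcal H_3$ consist of the rainbow paths and stars, so $a_2=\binom n2$ and $a_3=4\binom n3$.

For $\ell=k\pm1$, a *$(k,\ell)$-cluster* is a nonempty set of rainbow trees with $k$ edges (*major*) or $\ell$ edges (*minor*) such that:

- every colour used lies in exactly one more major tree than minor trees;
- the incidence graph between the trees and the colours used is a tree.

Its *weight* is its number of minor trees. It is *asymmetric* if no nontrivial permutation of its colours preserves it. Let $T_{k,\ell}(s)$ be the largest number of asymmetric clusters, distinct up to renaming colours, of total weight at most $s$. In this definition the supply of colours is unlimited. Put
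$$\Phi_{k,\ell}(s)=\begin{cases}(3\ell/2-1)s,&k\le3,\\ (2\ell-2)s+T_{k,\ell}(s),&k\ge4.\end{cases}$$

**Theorem 2.** There is an absolute constant $q_0$ with the following property. Let $q\ge q_0$, and let $(m,n)$ be reduced for $K_q$ with $n\ge1$ (so $m\ge q$ and $n\ge2$). Put
$$d=m-q+1,\qquad \chi=m-nd.$$
If $\chi\le1$, the pair is feasible. If $\chi\ge2$, define $k\ge2$ by $A_{k-1}<\chi\le A_k$, and put
$$j=\chi-A_{k-1},\qquad j'=A_k-\chi,\qquad s=n(d-D_{k-1})-kj=n(d-D_k)+kj'.$$
Then the pair is feasible if and only if all of the following hold.

1. $s\ge0$.
2. If $d=D_k$, then $(k+1)s\ge n-1$.
3. If $d=D_k-1$, then $j'\le\Phi_{k,k+1}(s)$.
4. If $d=D_{k-1}+1$ and $k\ge3$, then $j\le\Phi_{k,k-1}(s)$.
5. If $k=2$ and $d\in\{2,n-3\}$, then $s\ne0$.
6. If $d=1$, there are $\chi$ nonisomorphic asymmetric uncoloured trees with at most $n$ edges in total.

The constant $q_0$ does not depend on $n$. In fixed dimension the answer simplifies.

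**Corollary 3.** Fix $n\ge2$. Let $t(x)$ be the largest number of distinct rigid hypertrees of total rank at most $x$. Let $d_0$ be the least $d$ with $(n-1)d+t(nd)\ge q-1$. For all sufficiently large $q$,
$$\rho(K_q^n)=\begin{cases}q+d_0,&\text{if }q-1=(n-1)D_k+A_k\text{ for some }k,\\ q+d_0-1,&\text{otherwise.}\end{cases}$$

I have not computed $q_0$. For $4\le q<q_0$, and for other prime graphs, Theorem 1 reduces the problem to a finite table, which is not listed here.

### Sources and conventions

The two moves extend Stong's Complement Theorem, presented in [1]. Packing the smallest asymmetric trees is the idea of Quintas [7], and the case $d=1$ is essentially his problem. Goff [4] uses weighted tree counts and cyclic recolouring in a related problem.

We use Dirac's theorem on Hamilton cycles and the following facts. "Large" means larger than a suitable absolute constant.

- **(F1)** $\mathrm{Aut}(G^n)=\mathrm{Aut}(G)\wr S_n$ for connected prime $G$, and $K_3^2$ has no asymmetric set (see [5]).
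- **(F2)** For large $N$, there is an asymmetric $D$-regular graph on $N$ vertices whenever $3\le D\le N-4$ and $ND$ is even [6].
- **(F3)** For large $N$, there is an asymmetric graph with $N$ vertices and $E$ edges whenever $N^{3/2}\le E\le\binom N2-N^{3/2}$ [8].

A *spider* is a subdivided star with at least three legs. It is asymmetric if its legs have distinct lengths. If a three-legged spider has a leg of even length, its bipartition classes differ in size by at most one. A *fork* is a spider with legs $1,1,k-2$, where $k\ge4$.

## 2. Duality and padding

**Lemma 4.** The pair $(m,n)$ is feasible if and only if some $n$-subset of $R_m$ has trivial stabilizer in $S_m$.

*Proof.* Write $m$ vertices as the rows of a matrix. By (F1), their pointwise stabilizer is trivial exactly when the columns lie in distinct regular orbits. In that case, a row permutation is induced by an automorphism exactly when it preserves this set of $n$ orbits. Finally, if a set of orbits has trivial stabilizer, then a matrix of representatives has distinct rows. ∎

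Taking complements in $V^n$ and in $R_m$ justifies the two moves.

For $K_q$, put $d=m-q+1$. Then $R_m$ consists of the partitions of rank $d$ or $d-1$. Call a family of partitions *asymmetric* if its stabilizer is trivial. The *type* of a partition is its multiset of block sizes. Adding partitions of types absent from an asymmetric family keeps it asymmetric. Call a partition *simple* if it has exactly one nonsingleton block.

**Lemma 5.** Let $G=K_q$. Suppose that $d\ge3$, or that $d=2$ and $m\ge6$.

(a) At most half of the partitions in $R_m$ are simple, and some asymmetric family consists of at most $m$ simple partitions.

(b) If some asymmetric family of size $n_0$ misses a type of $R_m$, then $(m,n)$ is feasible for $n_0\le n\le r_m/2$.

*Proof.* (a) The large block of a simple partition has size $b\in\{d,d+1\}$. If $d\ge3$, compare the type $(b,1,\dots,1)$ with the type $(b-1,2,1,\dots,1)$ of the same rank. The latter is more numerous, by a factor $b(m-b)/2$ if $b\ge4$ and $3(m-3)/4$ if $b=3$. If $d=2$, use $3\binom m4\ge\binom m3+\binom m2$.

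Let $L=\min(d,m-d)$, so that $2\le L\le m/2$. Take the simple partitions whose large blocks are the intervals of length $L$ in $[m]$, or their complements if $L<d$. These intervals separate points, and the pairs of intervals meeting in $L-1$ points form a path. So the only nontrivial symmetry is reversal. Adding the simple partition with large block $[d+1]$ removes it. The family has $m-L+2\le m$ members.

(b) Every type has at least $m$ members. Indeed $m\ge5$, so a subgroup of index less than $m$ contains the alternating group, which fixes no member of $R_m$. Adding members of the missing type therefore handles $n\le m$. For $n>m$, add nonsimple partitions to the family in (a). ∎

## 3. Proof of Theorem 1

First let $G=K_q$. We build subsets of $K_q^{n+1}$ from nonempty *layers* $X_1,\dots,X_{q-1}\subseteq[q]^n$, indexed by the last coordinate. The last symbol is left unused. The resulting set is asymmetric provided that:

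- the layers are distinct, and together use all $q$ symbols in each of the first $n$ coordinates;
- no automorphism of $K_q^n$ maps $X_1$ to another layer, and no nontrivial one preserves $X_1$ while permuting the other layers.

Indeed, the last coordinate is the only one that misses a symbol. A symmetry therefore permutes the layers by a single automorphism of $K_q^n$. That automorphism is trivial, and so every layer is fixed.

If $X_1$ is asymmetric, it misses at most one symbol per coordinate. One suitable word in $X_2$ then supplies all the missing symbols.

**The case $q\ge4$.** We show that $(m,n)$ is feasible when $n=2$ and $2q-2\le m\le q^2/2$, and when $n\ge3$ and $q^{n-1}/2<m\le q^n/2$.

For $n=2$, view a vertex set as a subgraph of $K_{q,q}$. For $m\in\{2q-2,2q-1\}$, use the spider with legs $1,2,m-3$.

For $m\ge2q$, use an upper triangular biadjacency matrix with $m$ ones. Put ones on the diagonal, on the superdiagonal and at $(1,3)$, and a zero at $(q-2,q)$. The diagonal is the only perfect matching. Contracting it gives an acyclic digraph with the Hamilton path $1\to\dots\to q$. A symmetry preserves or reverses this digraph, so a nontrivial one is $(a,b)\mapsto(q+1-b,q+1-a)$. The entries at $(1,3)$ and $(q-2,q)$ exclude this.

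To pass from $n$ to $n+1$, let $N=q^n$. Take $X_1$ asymmetric of size $a=\lfloor N/2\rfloor-q+3$, which is in the range already covered. Give the other $q-2\ge2$ layers sizes in $\{1,\dots,N-1\}\setminus\{a\}$. They can be chosen distinct, with $X_2$ containing the required word. Since $3\le a\le N-3$, their total size can be any integer from $q-2$ to $(q-2)(N-1)$. This covers $N/2<m\le qN/2$.

**The case $q=3$.** We show that $(m,n)$ is feasible for $n\ge3$ and $n+1\le m\le3^n-n-1$. By complementation, it suffices in each dimension to treat $m\le3^n/2$.

For $(m,n)=(4,3)$, use the partitions $1|234$, $12|3|4$ and $1|23|4$.

For $n=3$ and $5\le m\le13$, let $X_1$ be $\{11,12,22\}$ or its complement. Its only nontrivial symmetry exchanges $11$ and $22$. Let $X_2$ consist of the first $b$ words of
$$11,\ 33,\ 12,\ 13,\ 31,\ 32,\ 21,\ 23,\qquad 2\le b\le8.$$
Then $X_2$ is not an image of $X_1$, and it contains $11$ but not $22$. So the layer conditions hold.

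To pass from $n$ to $n+1$, use an asymmetric layer of size $a\in[n+1,3^n-n-1]$ and a second layer of size $b\in[1,3^n]$ with $b\ne a$. The sums $a+b$ cover $[n+2,3^{n+1}/2]$.

**All reduced pairs for $K_q$.** Let $m\ge\max\{5,2q-2\}$, so that $d\ge3$. Let $n_0$ be least with $q^{n_0}\ge2m$. We have shown that $(m,n_0)$ is feasible. Also $n_0\le d$, since $q^d\ge2(q+d-1)$. Partitions in $R_m$ with at most two nonsingleton blocks already have $d+1$ types. So some type is missed, and Lemma 5(b) applies.

For $K_3$, the remaining reduced pairs with $n\ge3$ have $m=4$ and $n\le6$. To obtain them, add partitions of type $(2,2)$ to the family for $(4,3)$. Neither $K_3$ nor $K_3^2$ has an asymmetric set.

**General $G$.** If $n\le m$, the pair is also reduced for $K_q$, since $r_m(K_q)\ge(d+1)m$. It is then feasible for $G$, because $\mathrm{Aut}(G^n)\le\mathrm{Aut}(K_q^n)$.

Let $n>m$. Each partition in $R_m(K_q)$ is the equality pattern of exactly $q!/|\mathrm{Aut}(G)|$ members of $R_m(G)$. So the orbits lying over simple members of $R_m(K_q)$ form an $S_m$-invariant set containing at most half of $R_m(G)$. Lift the family of Lemma 5(a) to this set, and add orbits from outside the set until there are $n$. The stabilizer is trivial. ∎

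## 4. Theorem 2 when $\chi\le1$

Theorem 1 covers $m\ge2q-2$. If $m=2q-3$, the spider with legs $1,2,m-3$ in $K_{q,q}$ handles $n=2$. Its partitions have blocks of size at most 3, so Lemma 5(b) handles larger $n$.

We may therefore assume $2d\le m-2$. Since $\chi\le1$, we have $n\ge n_0:=\lceil(m-1)/d\rceil$. Consider the asymmetric spider on $m$ vertices formed by a path $e_1,\dots,e_{m-2}$ and a pendant edge $f$ at the common vertex of $e_2$ and $e_3$.

Suppose $d\ge2$. List the edges as $e_2,e_4,\dots,e_1,e_3,\dots,f$. Take the first $n_0-1$ consecutive groups of $d$ edges, and one more group consisting of the last $d$ edges. If $2d=m-2$, use the last $d-1$ edges instead. The groups are distinct matchings that cover the spider. As partitions they form an asymmetric family with no block of size $d+1$. Apply Lemma 5(b).

Suppose $d=1$. It suffices to find an asymmetric graph with $m$ vertices and $n$ edges. For $n\ge m^{3/2}$, use (F3). Otherwise, add $n-m+1$ edges to the spider, joining internal vertices of the long leg at positive even distance from the centre. The original edges are exactly those with an end of degree at most 2, so the graph is asymmetric. ∎

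## 5. Necessity when $\chi\ge2$

The group $S_n$ acts on systems by recolouring. By Lemma 4, $(m,n)$ is feasible exactly when there is a system on $m$ points such that:

- every colour has rank $d$ or $d-1$;
- the components are rigid and pairwise nonisomorphic;
- the set of components has trivial stabilizer in $S_n$.

Take such a system. For each colour of rank $d-1$, adjoin a formal component with no points and rank 1 in that colour. For a component $C$, define
$$\varepsilon(C)=\operatorname{rank}C-\#\text{points of }C,\qquad w(C)=\operatorname{rank}C+k\,\varepsilon(C).$$
Hypertrees have $\varepsilon=-1$ and $w=\operatorname{rank}-k$. All other components have $\varepsilon\ge0$ and $w\ge\operatorname{rank}\ge1$. The vectors sum to $d\mathbf1$, so $\sum\varepsilon=-\chi$ and $\sum w=nd-k\chi$.

Compare the set of components with a *reference family*: all rigid hypertrees of rank at most $k-1$, or all those of rank at most $k$. The members of the symmetric difference are called *added* or *omitted*. No nontrivial colour permutation preserves both the added set and the omitted set.

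For either reference family, the sum of $w$ is $nD_{k-1}-kA_{k-1}$. Added members have $w\ge0$ and omitted members have $w\le0$. Hence
$$s=\sum_{\text{added or omitted}}|w(C)|.\tag{$*$}$$
This proves **condition 1**.

**Condition 2.** Use the reference family of rank at most $k$. The added and omitted members have the same total vector. Two colours absent from this vector could be exchanged, so the added members have total rank at least $n-1$. Each added member has rank at most $(k+1)w$. Now apply $(*)$.

**Condition 5.** If $k=2$ and $s=0$, then by $(*)$ all components of positive rank are two-edge paths. Viewed as pairs of colours, they form an asymmetric $d$-regular graph on $[n]$. But 2-regular graphs and their complements are never asymmetric.

**Condition 6.** If $d=1$, the system is an asymmetric graph with $m$ vertices and at most $n$ edges. It has at least $m-n=\chi$ tree components, and these are asymmetric and pairwise nonisomorphic.

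**Conditions 3 and 4.** We treat both with the following notation.

| | reference ranks | major members | minor members | $\ell$ | $J$ |
|---|---|---|---|---|---|
| $d=D_k-1$ | $\le k$ | omitted | added | $k+1$ | $j'$ |
| $d=D_{k-1}+1$ | $\le k-1$ | added | omitted | $k-1$ | $j$ |

In both cases the total major vector minus the total minor vector is $\mathbf1$, and
$$J=\sum_{\text{minor}}\varepsilon-\sum_{\text{major}}\varepsilon .$$
Put $\lambda=2\ell-2$. Form a bipartite multigraph by joining each member to each colour, with multiplicity equal to its rank in that colour.

Consider a connected part of this multigraph with $c$ colours, $y$ major members, and $x$ minor members of total rank $W$. It has $2W+c$ edges. So $y\le2W-x+1$, with equality exactly when the part is a tree. Its contribution to $J$ is therefore at most
$$1+\sum_{\text{minor}}(2\operatorname{rank}-1+\varepsilon).$$
Each summand is at most $\lambda|w|$, with equality only for a hypertree of rank $\ell$. To see this, note that a minor hypertree has rank $k+|w|$ in the first row of the table and $k-|w|$ in the second, with $|w|\ge1$. For other components the inequality is clearly strict.

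So a part contributing $s_0$ to $(*)$ contributes at most $\lambda s_0+1$ to $J$. Equality forces the part to be a tree, its minor members to be hypertrees of rank $\ell$, and its major members to have $w=0$. It is then a $(k,\ell)$-cluster of weight $s_0$. Such parts must be asymmetric and pairwise nonisomorphic. Hence
$$J\le\lambda s+T_{k,\ell}(s),$$
which settles $k\ge4$.

Now let $k\le3$. Call a colour *shared* if it occurs in a minor member. Every other colour occurs just once. By asymmetry, each major member of rank $k$ has a shared colour. If it has only one, it is a path with that colour at an end, and no two such paths have the same shared colour.

Let $W$ be the total minor rank, and $u\le W$ the number of shared colours. Shared colours occur $W+u$ times in major members. So the number $y$ of major members of rank $k$ satisfies $2y-u\le W+u$, giving
$$y\le3W/2.$$

The same argument applies to an asymmetric cluster. A $(3,2)$-cluster of weight $x$ has $W=2x$ and $y=3x+1$, so $T_{3,2}=0$. This proves condition 4 for $k=3$.

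For condition 3, every omitted member of rank below $k$ has $|w|\ge1$. Thus
$$J\le\sum_{\text{omitted}}|w|+\sum_{\text{added}}\Big(\tfrac32\operatorname{rank}+\varepsilon\Big)\le\frac{3k+1}2\,s=\Phi_{k,k+1}(s).\qquad∎$$

## 6. Tools for the constructions

A nonnegative integer vector is *equitable* if its entries differ by at most one. A hypertree, or a set of hypertrees, is equitable if its total vector is. Equitable vectors with the same sum are permutations of one another.

The *shape* of a hypertree is the uncoloured hypergraph of its nonsingleton blocks. A hypertree is *frozen* if its shape is asymmetric. A colour permutation that preserves a frozen hypertree fixes every colour used in it.

**Lemma 6.** Let $v$ be a nonnegative integer vector with sum $r\ge6$.

(a) If $v$ has at least three nonzero entries and none exceeds $r/2$, then some frozen hypertree has vector $v$.

(b) The same holds if $v$ is equitable. In this case the number of possible shapes tends to infinity with $r$, uniformly in $n$. For $r\le n$ it grows faster than any power of $r$.

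*Proof.* (a) By Dirac's theorem, the colours can be arranged cyclically as $c_1,\dots,c_r$, with multiplicities $v$ and with neighbours distinct. As at least three colours occur, we may assume that $c_{r-1},c_r,c_1$ are distinct. Take any spider with $r$ edges and three distinct leg lengths $1,a,b$. Colour its legs outwards by $c_r$, by $c_1,c_2,\dots$, and by $c_{r-1},c_{r-2},\dots$.

(b) For $n\ge3$, use the spiders in (a). If $r\le n$, we may use a rainbow colouring of any spider with distinct leg lengths, and there are superpolynomially many of these.

For $n=2$, take a spider with $r+1$ edges and distinct leg lengths $2,a,b$. Use its edges as points and its vertices as blocks, coloured by the bipartition. This also works for $r=5$. ∎

**Lemma 7.** Let $\mathcal F\subseteq\mathcal H_k$ be $S_n$-invariant with at least $n-1$ equitable members. For $0\le i\le|\mathcal F|$, every equitable vector with sum $ik$ is the total vector of some $i$-subset of $\mathcal F$. The hypothesis holds for $\mathcal F=\mathcal H_k$ whenever $k\ge2$ and $a_k>0$.

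*Proof.* Let $\mathcal E$ be the set of equitable members. Split $\mathcal F\setminus\mathcal E$ into orbits of an $n$-cycle. Each orbit has size at most $n$ and a constant total vector. Take whole orbits until at most $|\mathcal E|$ further members are needed.

Choose these further members from $\mathcal E$ so that their total vector $v$ minimizes $\sum v_a^2$. Suppose $v_a\ge v_b+2$. Then more of them favour $a$ over $b$ than favour $b$ over $a$. So one of the former has an unchosen image under $(a\,b)$, and exchanging the two lowers $\sum v_a^2$. Hence $v$ is equitable. A recolouring gives the prescribed vector.

For the last assertion, use the recolourings of the path coloured $1,2,\dots,n,1,2,\dots$. This path is rigid unless $n=2$ and $k$ is odd. In that case $k\ge5$, and we use the construction in Lemma 6(b). ∎

Call a subset of $\mathcal H_k$ *good* if it is equitable and has trivial stabilizer in $S_n$.

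**Lemma 8.** Let $\mathcal G\subseteq\mathcal H_k$ be invariant, with $|\mathcal G|\le a_k/2$. Suppose that $\mathcal G$ contains a good set of size $h$, and that $\mathcal H_k\setminus\mathcal G$ has at least $n-1$ equitable members. Then there are good sets of all sizes from $h$ to $a_k-h$.

*Proof.* For sizes up to $a_k/2$, use Lemma 7 to add members from outside $\mathcal G$, keeping the total equitable. For larger sizes, take complements in $\mathcal H_k$. ∎

## 7. Sufficiency when $\chi\ge2$

Assume conditions 1–6. If $d=1$, take the trees given by condition 6. If they have fewer than $n$ edges in total, replace a largest one by a larger asymmetric spider. The result is an asymmetric forest with $n$ edges and $m$ vertices, as required.

Now let $d\ge2$. We construct a *solution*: a set of $\chi$ rigid hypertrees with total vector $d\mathbf1$ and trivial stabilizer in $S_n$. Its disjoint union has $nd+\chi=m$ points, so it proves feasibility.

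The *standard construction* takes all rigid hypertrees of rank below $k$, together with the following.

- If $s=0$: an equitable $j$-subset of $\mathcal H_k$.
- If $s>0$: an equitable $(j-1)$-subset of $\mathcal H_k$, with total vector $u$, and one *long* hypertree with vector $(d-D_{k-1})\mathbf1-u$. This vector is equitable and has sum $k+s$.

### 7.1. The case $s\ge n$

Since $m$ is large, $k+s\ge6$. Use the standard construction, with the subset from Lemma 7 and a frozen long hypertree. The long hypertree is the only one of its rank and uses every colour, so we have a solution.

From now on $s<n$, and hence $D_{k-1}<d\le D_k$. Since $q\le m\le nD_k+A_k$, the number $\max(n,k)$ is large.

### 7.2. The case $n\le k^7$

Here $k$ is large. Put $h=\lceil(n-1)/k\rceil$. By Lemma 6, choose frozen $F_1,\dots,F_h\in\mathcal H_k$ of distinct shapes. Take their colour multisets to be consecutive groups of $k$ terms of the sequence $1,\dots,n,1,\dots,n,\dots$.

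Every initial segment of this list is equitable. The whole list is good, since it uses at least $n-1$ colours. Let $\mathcal G$ be the union of the orbits of the $F_i$. Another $h$ shapes give equally many equitable hypertrees outside $\mathcal G$, so Lemma 8 applies. Each such orbit has at least $n$ members, so also $a_k,a_{k+1}\ge3n$.

Suppose $d=D_k$. Then $s=kj'$, and condition 2 gives $h\le(k+1)j'<2n$. From the rigid hypertrees of rank at most $k$, omit a good set of $(k+1)j'$ members of $\mathcal H_k$. By Lemma 7, add $kj'$ members of $\mathcal H_{k+1}$ with the same total vector. This is a solution.

Suppose $d<D_k$. Then $kj'\ge n$, so $j\le a_k-h$. Use the standard construction, with a frozen long hypertree if $s>0$. If the required subset has at least $h$ members, choose it to be good. This is always the case when $s=0$, since then $kj\ge n$. Otherwise choose $F_1,\dots,F_{j-1}$. These and the long hypertree are frozen, have distinct shapes, and together use every colour. Again we have a solution.

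### 7.3. The case $n>k^7$

Here $n$ is large. Keep $n,d,k$ fixed, and let $\chi^*\in[\chi,A_k]$ be the largest value satisfying conditions 1–6. Then $\chi^*-\chi\le s/k<n/2$.

We will construct a solution for $\chi^*$. In every case it will contain the one-point hypertree, and some member of maximum rank will be rainbow. If $k=2$, all its members will be rainbow. If $k\ge3$, it will contain all but at most $n$ members of $\mathcal H_2$.

Such a solution yields one for $\chi$. If $\chi^*-\chi=1$, delete the one-point hypertree. If $\chi^*-\chi\ge2$, choose $\chi^*-\chi+1$ rainbow members of rank at least 2, including one of maximum rank. Their total vector satisfies Lemma 6(a), so we can replace them by one frozen hypertree. A symmetry of the new set fixes all colours of this uniquely largest member. It therefore preserves the old solution, and is trivial.

So assume $\chi=\chi^*$. Note that $D_k-D_{k-1}\ge n-1$, and that increasing $\chi$ by one decreases $s$ by $k$. There are four cases.

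#### (A) $k\ge3$ and $D_{k-1}+2\le d\le D_k-2$

Maximality gives $s<k$, so $j,j'\ge\lfloor2n/k\rfloor$. It suffices to apply Lemma 8 with some $h\le\lfloor2n/k\rfloor-1$. We can then use the standard construction with a good subset and, if $s>0$, a long rainbow path.

For $k\ge4$, let $\mathcal G$ consist of the rainbow paths. There are equally many rainbow forks. Choose $h$ so that $t=h(k-1)-n$ lies in $[3,k+1]$; this $h$ is small enough. Arrange the colours in a circle and cover it by $h$ arcs of $k$ colours each. Consecutive arcs overlap in one colour, except at the junctions numbered $0,1,\dots,t-2$ and $t$, where they overlap in two.

Read the arcs as rainbow paths. Every colour occurs once or twice. A symmetry acts dihedrally on the circle and preserves the pattern of junctions, so it is trivial.

For $k=3$, let $\mathcal G$ consist of the rainbow stars, which form a quarter of $\mathcal H_3$. Write $n=3N/2+2t$ with $N$ even and $t\in\{3,4,5\}$. Take an asymmetric cubic graph on $N$ vertices, by (F2), and subdivide one edge $t$ times. Use its edges as colours, with one extra colour at each vertex of degree 2. The three colours at each vertex define a star. These $h=(2n-t)/3$ stars form a good set.

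#### (B) $k=2$ and $2\le d\le n-3$

Identify $\mathcal H_2$ with the edges of the complete graph on the colours. The solution consists of the one-point hypertree, a graph on the colours, and, if $s>0$, a rainbow path of rank $2+s$. The colours on this path must have degree $d-1$ in the graph, and all other colours degree $d$.

If $d\in\{2,n-3\}$, maximality gives $s=2$. For $d=n-3$, take the complement of an asymmetric subdivision of $K_4$. For $d=2$, let the rainbow path have colours $1,2,3,4$ in order. Let the graph consist of two paths of different lengths, one from 1 to 2 and one from 3 to 4. In both cases the stabilizer is trivial.

If $3\le d\le n-4$, then $s\le1$, and (F2) handles $s=0$. If $s=1$, then $n$ and $d$ are odd. By complementation, it suffices to do the following for each odd $D\in[3,(n-1)/2]$ and each choice of sign: find an asymmetric graph on $n$ vertices with three vertices of degree $D\pm1$ and all others of degree $D$.

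Let $D=3$. For the minus sign, subdivide an edge of an asymmetric cubic graph three times. For the plus sign, delete an edge $uv$ of an asymmetric cubic graph on $n-5$ vertices. Join $u$ and $v$, respectively, to two adjacent rim vertices of a new wheel with four spokes. The hub is the only vertex whose neighbourhood contains a 4-cycle. So an automorphism restricts to the cubic graph, fixes $u$ and $v$, and is trivial.

Let $D=2r+1\ge5$. On $\mathbb Z_n$, join the pairs at circular distance at most $r$. The pairs at distance $(n-1)/2$ form an $n$-cycle. Cut this cycle at three vertices into arcs of lengths $3,5,n-8$. Add alternate edges of each arc, including its end edges for the plus sign and excluding them for the minus sign. The degrees are as required.

Since $2r<(n-1)/2$, each added edge lies in at most one triangle. An edge of length $t\in[2,r]$ lies in exactly $2r-1-t$ triangles, and an edge of length 1 lies in at least $2r-2$. So every automorphism preserves the edges of length 1 and is dihedral. It also preserves the three cut vertices, and the unequal arcs force it to be trivial.

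#### (C) $d=D_k$

By maximality, $W=k(k+1)j'$ satisfies $n-1\le W<n-1+k(k+1)$. Start with all rigid hypertrees of rank at most $k$. We add $y=kj'$ rainbow paths of rank $k+1$, and omit $(k+1)j'$ rainbow paths of rank $k$ with the same total vector.

Choose the added paths $Y_1,\dots,Y_y$ on disjoint colour sets, with one exception: if $W>n$, then $W-n$ disjoint pairs among $Y_2,\dots,Y_y$ share their second colour. At least $n-1$ colours are used.

Distribute the $W$ coloured edges into $(k+1)j'$ lists $X_0,X_1,\dots$ of length $k$, subject to two prescriptions:

- $X_0$ begins with the first two edges of $Y_1$;
- for $1\le i<y$, $X_i$ begins with the last edge of $Y_i$ and the first edge of $Y_{i+1}$.

Say that two edges *clash* if their colours lie in a common $Y_i$, or if both have repeated colours. Each edge clashes with $O(k^2)$ others. Choose the distribution with the fewest clashes within lists.

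Suppose an unprescribed edge $e$ clashes within its list $X$. There are $W-2y\ge W/3$ unprescribed edges. Only $O(k^3)$ of them clash with a member of $X$ or lie in a list containing an edge that clashes with $e$. Exchanging $e$ with any other one reduces the number of clashes, a contradiction. So the only clash within a list is the prescribed one in $X_0$.

The lists are therefore rainbow paths. They are distinct, since each has an unrepeated colour. Omit them.

The paths $X_0,Y_1$ are the only omitted–added pair with two common colours. So a symmetry preserves $Y_1$, cannot reverse it, and fixes all its colours. Following the prescribed end colours, it then fixes all colours of $X_1,Y_2,X_2,\dots,Y_y$ in turn. It is therefore trivial.

#### (D) $d=D_k-1$, or $d=D_{k-1}+1$ with $k\ge3$

Use $\ell$, $J$, $\lambda$ and the table from Section 5. We construct $s$ minor rainbow trees of rank $\ell$ and $J+s$ major rainbow trees of rank $k$, all distinct. Every colour will lie in one more major tree than minor trees, and there will be no colour symmetry.

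The number of colours is then automatically $k(J+s)-\ell s=n$. Adding and omitting these trees as in the table gives a solution. By maximality,
$$s<k\quad\text{or}\quad J+1>\Phi_{k,\ell}(s-k).\tag{$**$}$$
Below, every edge whose colour is unspecified receives a new colour used nowhere else.

**Suppose $k\ge4$.** For $x\ge1$ and $0\le g\le x/2$, we define a configuration $C(x,g)$. Take minor paths $U_1,\dots,U_x$ on disjoint colour sets, and call their colours *shared*. Choose $x-1+g$ disjoint pairs of shared colours. For each $i<x$, one pair must consist of the last colour of $U_i$ and the first colour of $U_{i+1}$. This is possible because $\ell\ge3$. Let $c$ be the first colour of $U_1$. The major trees are:

- for each pair, a path with those colours on its end edges;
- for each unpaired shared colour, a path with that colour on an end edge;
- for each shared colour other than $c$, a path with that colour on its second edge;
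- one fork with $c$ on a leg of length one.

There are $x+\lambda x+1-g$ major trees.

A symmetry preserves the unique fork, so it fixes $c$ and hence all colours of $U_1$. Exactly one major path has the last colour of $U_1$ on an end edge, so the first colour of $U_2$ is fixed. Continuing in this way, all shared colours are fixed. Each major tree is determined by its shape and by the position of a shared colour, and has no nontrivial automorphism fixing that edge. So the symmetry is trivial. In particular, $C(x,0)$ is an asymmetric cluster of weight $x$.

If $J>\lambda s$, then condition 3 or 4 supplies $J-\lambda s$ distinct asymmetric clusters of total weight at most $s$. If the total is less than $s$, replace a heaviest cluster by a heavier $C(x,0)$ to make it exactly $s$. Place the clusters on disjoint colour sets. A cluster of weight $x$ has $x+\lambda x+1$ major trees, so there are $J+s$ in total.

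If $J\le\lambda s$, put $g=\lambda s+1-J$. By $(**)$, $g\le\lambda k+1\le2k^2+1$. Also $n\le kJ+s\le(2k^2+1)s$. Since $n>k^7$ and $n$ is large, $g\le s/2$. Use $C(s,g)$.

**Suppose $k\le3$.** Put $W=\ell s$ and $y=J+s$. Condition 3 or 4 says that $y\le3W/2$. Since $n=ky-W$, the number $s$ is large. Then $(**)$ gives $y=3W/2-O(1)$.

Take minor paths $U_1,\dots,U_s$ on disjoint colour sets. On their $W$ colours we choose a simple graph $H$ with all degrees 1 or 2 and with $2W-y$ edges. This number of edges is at least $W/2$ and exceeds it by $O(1)$.

Each edge of $H$ gives a major path containing its two colours. Each vertex of degree 1 gives a major path containing that colour. These colours go on end edges unless stated otherwise. There are exactly $y$ major paths. A symmetry that fixes all $W$ shared colours fixes each of these paths and its colours, so it is trivial.

In both subcases below, $H$ contains the *chain edges*, which join the last colour of $U_i$ to the first colour of $U_{i+1}$ for $i<s$.

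If $\ell\ge3$, also join the first two colours of $U_1$. On the remaining $(\ell-2)s$ colours, Dirac's theorem gives a spanning cycle with no edge inside any $U_i$. Complete $H$ by a spanning subgraph of this cycle with no isolated vertices and the required number of edges. Now $H$ has exactly one edge inside a minor path. This forces every symmetry to fix the colours of $U_1$, and the chain edges then fix all shared colours.

If $\ell=2$, then $k=3$. Join the last colour of $U_s$ to the first colour of $U_1$, and add the required $O(1)$ further disjoint edges. In the major path for the $i$th chain edge, put the last colour of $U_i$ in the middle. These are the only shared colours in middle positions, so a symmetry preserves the directed path $U_1\to\dots\to U_s$. It therefore fixes one colour, and hence both colours, of every $U_i$.

This completes the proof of Theorem 2. ∎

### Proof of Corollary 3

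We have $\chi=q-1-(n-1)d$. For $\chi\ge2$, condition 1 says exactly that $\chi\le t(nd)$. So every $d<d_0$ is infeasible.

At $d=d_0$, minimality gives $\chi>t(n(d_0-1))-(n-1)$. Hence $k\to\infty$ as $q\to\infty$, and Section 7.1 or 7.2 applies. Those sections use only conditions 1 and 2. For large $k$, condition 2 fails exactly when $d=D_k$ and $\chi=A_k$. This happens at $d_0$ exactly when $q-1=(n-1)D_k+A_k$. In that case $d_0+1$ has $s\ge n$ and is feasible by Section 7.1. ∎
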